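\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Renormalizable Secular Terms and Scales of\\
the Reductive Perturbation Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
It is proved, for weakly nonlinear scalar partial differential equations with
constant coefficients, that polynomial secular terms can be absorbed into a
translation-invariant space of non-secular amplitudes on which the amplitude
equation closes if and only if they obey the power counting of a scaling of the
reductive perturbation method. For a dispersive wave without harmonic resonance
such terms are eliminated at every order. For any dispersive wave, a necessary
and sufficient condition is given for the renormalization group equation to be
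unique.
\end{abstract}

The renormalization group (RG) method of L.Y.~Chen, N.~Goldenfeld and Y.~Oono
\cite{cgo} derives an amplitude equation by absorbing the secular terms of a
naive perturbation series into constants of integration. For ordinary
differential equations it is now understood to all orders \cite{chiba1,kuniba}.
A partial differential equation (PDE), however, has infinitely many independent
polynomial secular solutions, among which one has to select. K.~Matsuba and
K.~Nozaki \cite{mn} observed in three examples, at the lowest nontrivial order,
that the possible selections match the scalings of the reductive perturbation
(RP) method \cite{tani}. They also met secular solutions which the usual
procedure does not remove, and they concluded that the RG equation need not be
unique.

Later work has handled the selection in several ways. The Lie-group approach
admits polynomials order by order and calls them renormalizable as long as this
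can be done consistently \cite{lie}. The proto-RG approach avoids explicit
secular solutions, but scales must be supplied in order to reach the final
equation \cite{proto}. Error estimates such as \cite{ksm,chiba2} start from a
given scaling. To our knowledge, it has not been determined for a general PDE
which secular terms can be removed, or when the outcome is unique.

Our aim in this letter is to answer both questions. We give a definition of
renormalizability which does not mention scales, and prove that it is equivalent
to the existence of a scaling. We then eliminate the renormalizable terms at
every order and find the criterion for uniqueness. The non-uniqueness in the
first two examples of \cite{mn} turns out to be only apparent, while it is
genuine for waves with a saddle-shaped dispersion relation.

Let $z\in\R^d$ denote all independent variables, time included, and consider
\begin{equation}
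\cL(\pd)u=\delta F[u],\label{pde}
\end{equation}
where $\delta>0$ is small, $\cL$ is a real polynomial of degree $m\ge1$, and $F$
is a real polynomial in $u$ and finitely many of its derivatives. We perturb the
wave $Ae^{i\theta}+c.c.$, where $\theta=\kappa\cdot z$, $\kappa\ne0$ and
$\cL(i\kappa)=0$. For constant $A$, let $N(A)$ be the coefficient of
$e^{i\theta}$ in $F[Ae^{i\theta}+c.c.]$. It equals $A$ times a polynomial in
$|A|^2$, and we assume throughout that this polynomial is not constant. The
first secular correction is $\delta N(A)P(z)e^{i\theta}$, with
\[
LP=1,\qquad L\equiv\cL(i\kappa+\pd).
\]

By a \emph{scaling} $w$ we mean real linear coordinates $z_1,\dots,z_d$, which
may describe a moving or oblique frame, together with exponents $0\le w_i\le1$
such that in these coordinates
\begin{equation}
L=\sum_\alpha l_\alpha\pd^\alpha,\qquad
l_\alpha=0\ \ \mbox{whenever}\ \ w\cdot\alpha<1.\label{adm}
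\end{equation}
This is the familiar Newton polyhedron condition \cite{bruno}. Exponents above
$1$ are not needed, since they can be lowered to $1$ without violating it. In
the stretched variables $Z_i=\delta^{w_i}z_i$ the operator $\delta^{-1}L$ has a
limit, and the RP method gives
\begin{equation}
L_wB=N(B),\qquad L_w\equiv\sum_{w\cdot\alpha=1}l_\alpha\pd_Z^\alpha.\label{rp}
\end{equation}
Let $\deg_wP$ be the largest value of $w\cdot\beta$ among the monomials
$z^\beta$ of $P$. By Eq.~(\ref{adm}),
\begin{equation}
(LP)(0)\ne0\quad\Longrightarrow\quad\deg_wP\ge1.\label{low}
\end{equation}
We call $L$ \emph{dispersive} if, for each real $\xi\ne0$, the polynomial
$s\mapsto L(s\xi)$ is not identically zero. Its order of vanishing at $s=0$ is
then denoted by $\nu(\xi)$. Since $L(\xi\cdot z)^{\nu(\xi)}$ is a nonzero
constant,
\begin{equation}
\deg_w(\xi\cdot z)\ge1/\nu(\xi)\ge1/m\label{contact}
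\end{equation}
for every scaling. In particular all exponents are then positive.

No general definition of renormalizability is given in \cite{mn}, and we adopt
the following one. A family $A=(A_\delta)$ of smooth functions on $\R^d$ is
\emph{non-secular} if $\|A_\delta\|=O(\delta^{-\eta})$ as $\delta\to0$ for every
$\eta>0$, where $\|\cdot\|$ is the supremum over $\R^d$. An \emph{RG space} is a
complex linear space $\cR$ of non-secular families which contains the constants
and, together with each $A$, contains
\begin{equation}
A_\delta(z+a_\delta)\qquad\mbox{and}\qquad\delta^{-1}LA-N(A)\label{space}
\end{equation}
for every choice of $a_\delta\in\R^d$. The first requirement says that the
renormalization point is arbitrary. The second says that the equation
$LA=\delta N(A)$, in which no derivative in $L$ has yet been dropped
(cf.~\cite{proto}), closes on $\cR$. A collection of terms
$\delta^{\gamma_j}P_j$, with polynomials $P_j$ and $\gamma_j\ge0$, is
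\emph{renormalizable} if one RG space contains amplitudes $A^j$ which absorb
them:
\begin{equation}
\delta^{-\gamma_j}A^j_\delta\to P_j\qquad(\delta\to0)\label{absorb}
\end{equation}
as tempered distributions. Nothing is assumed about the form of the amplitudes.
They might vary on many scales at once, or along curved or $\delta$-dependent
directions.

\medskip
(1) Let us first establish the correspondence between the two methods.

\smallskip\noindent
\textbf{Theorem 1.} \emph{A finite or infinite collection of terms
$\delta^{\gamma_j}P_j$ is renormalizable if and only if there is a scaling $w$
with $\deg_wP_j\le\gamma_j$ for all $j$. For finitely many terms with rational
$\gamma_j$, the exponents can be taken rational.}
\smallskip

Suppose that $w$ is given. The families $g_\delta(Z)$ for which $g_\delta$ and
each of its $Z$-derivatives are non-secular form an RG space, by
Eq.~(\ref{adm}). It contains
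$A^j=\delta^{\gamma_j}P_j(z)\chi(Z/|\log\delta|)$, where $\chi$ is a smooth
cutoff equal to $1$ on the unit ball and supported in the ball of radius $2$.
These amplitudes satisfy Eq.~(\ref{absorb}) by dominated convergence. If all
$w_i$ are positive, the logarithm can be omitted and the amplitudes are
uniformly bounded.

Conversely, let $\cR$ be an RG space which absorbs the terms. For $A\in\cR$ and
complex constants $c,s$, the family $\delta^{-1}L(c+sA)-N(c+sA)$ lies in $\cR$.
It is a polynomial in $s$ and $\bar s$, so its coefficients lie in $\cR$ too.
Those of $s$ and $s^2$ are
\[
\delta^{-1}LA-N_A(c)A\qquad\mbox{and}\qquad-\tfrac12N_{AA}(c)A^2,
\]
where subscripts denote derivatives at fixed $\bar A$. Choosing $c$ with
$N_{AA}(c)\ne0$, we see that $\cR$ is closed under $\delta^{-1}L$ and under
squares, hence under products. It follows that for $A^1,\dots,A^n\in\cR$ and each
integer $k\ge0$,
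\begin{equation}
\sup_{z^1,\dots,z^n\in\R^d}
\bigl|L(\pd_{z^1}+\dots+\pd_{z^n})^k\,A^1(z^1)\cdots A^n(z^n)\bigr|
\le\delta^{k-1}\label{tensor}
\end{equation}
for all small $\delta$. Otherwise, points violating the bound along a sequence
$\delta\to0$ could be used as shifts, and the member
$(\delta^{-1}L)^k\prod_iA^i(z+z^i_\delta)$ of $\cR$ would exceed $1/\delta$ in
modulus at $z=0$.

We next locate the spectra of the amplitudes, assuming for the moment that there
are finitely many terms. Put $\ell(\xi)=L(i\xi)$. Take
$\phi\in C_0^\infty((-1,1)^d)$ whose integer translates sum to $1$. For
$\xi\in\delta\mathbb{Z}^d$, let $\Pi_\xi$ be the Fourier multiplier with symbol
$\zeta\mapsto\phi((\zeta-\xi)/\delta)$. Fix $\Gamma>d+\max_j\gamma_j$ and set
\[
S=\{\xi\in\delta\mathbb{Z}^d:\ |\xi|\le2,\ \
\|\Pi_\xi A^j\|\ge\delta^\Gamma\ \mbox{for some }j\},
\qquad G^j=\sum_{\xi\in S}K*\Pi_\xi A^j .
\]
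Here $K$ is a fixed kernel whose Fourier transform is smooth, supported in
$|\xi|<1$ and equal to $1$ near $0$, so that $K*P_j=P_j$. The difference
$K*A^j-G^j$ consists of $O(\delta^{-d})$ omitted pieces. It is therefore
$O(\delta^{\Gamma-d})$, as is each of its derivatives. Hence $G^j$ is
non-secular, and Eq.~(\ref{absorb}) gives
\begin{equation}
\delta^{-\gamma_j}\pd^\beta G^j(0)\to\pd^\beta P_j(0)
\qquad\mbox{for all }\beta.\label{jet}
\end{equation}

We claim that for each $0<\eta<1$ and all small $\delta$,
\begin{equation}
|\ell(\xi^1+\dots+\xi^n)|\le\delta^{1-\eta}
\qquad(\xi^1,\dots,\xi^n\in S,\ \ n\le m).\label{tones}
\end{equation}
Suppose that the left-hand side is $\lambda>\delta^{1-\eta}$. Choose $j_i$ with
$\|\Pi_{\xi^i}A^{j_i}\|\ge\delta^\Gamma$, and consider on $\R^{nd}$ the
multiplier
\[
\ell(\zeta^1+\dots+\zeta^n)^{-k}\prod_{i=1}^n\phi((\zeta^i-\xi^i)/\delta).
\]
In the variables $(\zeta^i-\xi^i)/\delta$ it is supported in a fixed cube. On
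this cube the variation of $\ell$ and all its derivatives are
$O(\delta)=o(\lambda)$. The convolution kernel of the multiplier thus has $L^1$
norm at most $C_k\lambda^{-k}$. Applying it to the function in
Eq.~(\ref{tensor}), formed with $A^{j_1},\dots,A^{j_n}$, we obtain
\[
\delta^{m\Gamma}\le\prod_{i=1}^n\|\Pi_{\xi^i}A^{j_i}\|
\le C_k\lambda^{-k}\delta^{k-1}\le C_k\delta^{\eta k-1}.
\]
For $k>(m\Gamma+1)/\eta$ this fails when $\delta$ is small, which proves
Eq.~(\ref{tones}).

Scales can now be extracted from $S$. Let $S'$ be $S$ together with the vectors
$\delta e_1,\dots,\delta e_d$, where $e_i$ is the standard basis. Since $\ell$
is locally Lipschitz and $\ell(0)=0$, it is $O(\delta^{1-\eta})$ on sums of at
most $m$ elements of $S'$. As in Auerbach's lemma, choose a matrix $\Xi$ with
columns in $S'$ and with $|\det\Xi|$ maximal. Cramer's rule gives
$S'\subset\Xi[-1,1]^d$. Consequently $\Xi^{-1}$ has norm at most $d/\delta$, and
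the spectrum of $G^j$ lies in $\Xi[-d-1,d+1]^d$.

The polynomial $\ell(\Xi y)$ is $O(\delta^{1-\eta})$ at all points $y$ with
nonnegative integer components of sum at most $m$. These values determine a
polynomial of degree $m$, so all its coefficients are $O(\delta^{1-\eta})$. Write
$\Xi=\Omega\Sigma\Omega'$, with orthogonal $\Omega,\Omega'$ and
$\Sigma=\mathrm{diag}(\sigma_i)$, where $\delta/d\le\sigma_i\le C$. The
coefficients of $\ell(\Omega\Sigma y)$ are also $O(\delta^{1-\eta})$. As a
function of $\Sigma\Omega^Tz$, each $G^j$ has its spectrum in a fixed ball, so
Bernstein's inequality bounds its derivatives by its supremum. In the rotated
coordinates $\Omega^Tz$ we thus have, for every $\eta>0$,
\begin{equation}
|l_\alpha|\,\sigma^\alpha=O(\delta^{1-\eta}),\qquad
|\pd^\beta G^j(0)|=O(\sigma^\beta\delta^{-\eta}).\label{two}
\end{equation}

We pass to a fixed frame by a device from the proof of the Hilbert--Mumford
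criterion (see \cite{birkes}). Along some sequence $\delta\to0$, the matrix
$\Omega$ converges and $\log\sigma_i/\log\delta\to w_i\in[0,1]$. If
$l_\alpha\ne0$ in the limiting frame, the first estimate in Eq.~(\ref{two})
gives $w\cdot\alpha\ge1-\eta$. If $\pd^\beta P_j(0)\ne0$ in that frame, the
second estimate and Eq.~(\ref{jet}) give $w\cdot\beta\le\gamma_j+\eta$. The
matrix $\Xi$ does not depend on $\eta$, so we may let $\eta\to0$. This is the
required scaling.

In the frame just found, the conditions on $w$ are finitely many linear
inequalities. They have a rational solution when the $\gamma_j$ are rational.
For an infinite collection, note that the pairs $(\Omega,w)$ satisfying
Eq.~(\ref{adm}) and $\deg_wP_j\le\gamma_j$ for one $j$ form a closed subset of
the compact space $\mathrm{O}(d)\times[0,1]^d$. Any finitely many of these sets
meet, hence all of them do. Theorem 1 is proved.

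It is the nonlinearity that forces the scales. If $N(A)=A$ and
$L=i\pd_t+\pd_x^2$, the non-secular solutions of $LA=0$ form an RG space. Its
member $-i(e^{i(\lambda x-\lambda^2t)}-1)$ with $\lambda=\delta^\gamma$ absorbs
$\delta^\gamma x$ for any $\gamma>0$, although $\deg_wx\ge1/2$ for every scaling.

\medskip
(2) Let us show that renormalizable terms are actually eliminated from the
solutions of Eq.~(\ref{pde}). In this part $L$ is dispersive, and
$\cL(ih\kappa)\ne0$ for integers $h\ne\pm1$. If $F$ is odd, one may restrict $h$
to odd values here and below. A perturbative solution of order $M\ge1$ is a real
finite sum
\begin{equation}
u^{[M]}=Ae^{i\theta}+c.c.+\sum_{n=1}^M\delta^n\sum_hp_{n,h}(z)e^{ih\theta},
\label{naive}
\end{equation}
with constant $A$ and polynomials $p_{n,h}$, which satisfies Eq.~(\ref{pde})
through order $\delta^M$. We take $N(A)\ne0$. The case $M=1$,
$p_{1,1}=N(A)P$ is the one considered in \cite{mn}.

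\smallskip\noindent
\textbf{Theorem 2.} \emph{Let the terms $\delta^np_{n,h}$ in
Eq.~(\ref{naive}) be renormalizable. Let $w$ be a rational scaling given by
Theorem 1, let $q$ be a common denominator of its exponents, and put
$\mu=\delta^{1/q}$.}

\emph{(i) The series can be continued to all orders with
$\deg_wp_{n,h}\le n$.}

\emph{(ii) There is a finite sum $u^R=\sum_{s\ge0}\mu^sU_s(\theta,Z)$ which
equals $u^{[M]}+o(\delta^M)$ at fixed $z$ and satisfies Eq.~(\ref{pde}) up to
$o(\delta^M)$ uniformly in a region $|Z|<r$, with $r>0$ independent of $\delta$.
The $U_s$ are trigonometric polynomials in $\theta$ whose coefficients are
bounded and analytic there, and $U_0=B(Z)e^{i\theta}+c.c.$, where $B$ solves
Eq.~(\ref{rp}).}

\emph{(iii) Suppose also that, for every derivative $\pd^\alpha u$ in $F$,}
\begin{equation}
1+|\xi^\alpha|\le C\bigl(|\cL(i\xi)|+|\nabla\cL(i\xi)|\bigr)
\qquad(\xi\in\R^d).\label{simple}
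\end{equation}
\emph{Then $r$ and $u^R$ can be chosen so that, for small $\delta$,
Eq.~(\ref{pde}) has an exact solution in $|Z|<r$ equal to $u^R+o(\delta^M)$
uniformly.}
\smallskip

Note first that $L_w\ne0$, because $Lp_{1,1}=N(A)\ne0$ and $\deg_wp_{1,1}\le1$.
At order $n>M$ we must solve $\cL(ih\kappa+\pd)p_{n,h}=f_{n,h}$. The right-hand
side is a sum of products of derivatives of earlier coefficients whose orders
add up to $n-1$. By induction, $\deg_wf_{n,h}\le n-1$. For $h\ne\pm1$ the
operator is inverted by a terminating Neumann series, which does not raise the
degree.

For $h=1$ we need $L$ to map the polynomials with $\deg_w\le n$ onto those with
$\deg_w\le n-1$. Both spaces are finite-dimensional. If the map were not onto,
there would be a nonzero operator $Q(\pd)$, made of monomials of weight
$w\cdot\alpha\le n-1$, with $(QLp)(0)=0$ whenever $\deg_wp\le n$. Then $QL$ would
have no monomial of weight at most $n$. But its part of lowest weight is the
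product of that of $Q$ with $L_w$, which is nonzero and has weight at most $n$.
The case $h=-1$ follows by conjugation, and (i) is proved.

Now substitute $\delta^nz^\beta=\mu^{q(n-w\cdot\beta)}Z^\beta$ in the infinite
series. By (i) no negative power of $\mu$ appears. We obtain a formal solution
$\sum_s\mu^sU_s$ of Eq.~(\ref{pde}), with $\pd_{z_i}$ replaced by
$\kappa_i\pd_\theta+\mu^{qw_i}\pd_{Z_i}$. Each $U_s$ is a formal power series in
$Z$ whose coefficients are trigonometric polynomials. Let $B_s$ be its
coefficient of $e^{i\theta}$. For $h\ne\pm1$, the equation at order $\mu^s$
expresses the $h$-th harmonic of $U_s$ as a differential polynomial in the
harmonics of $U_0,\dots,U_{s-1}$. Thus $U_0=B_0e^{i\theta}+c.c.$, and by induction
each $U_s$ has finitely many harmonics. For $h=1$, the equation at order
$\mu^{q+s}$ reads
\begin{align}
L_wB_0&=N(B_0),\nonumber\\
L_wB_s&=N_A(B_0)B_s+N_{\bar A}(B_0)\bar B_s+f_s\qquad(s\ge1),\label{hier}
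\end{align}
where $f_s$ is a differential polynomial in $B_0,\dots,B_{s-1}$ and their
conjugates.

Put $M'=M+d+1$ and $J=qM'$. Choose a real hyperplane through $Z=0$ which is
noncharacteristic for $L_w$. Each of Eqs.~(\ref{hier}), taken with its conjugate,
is then a Cauchy--Kovalevskaya system for $(B_s,\bar B_s)$. The Taylor
coefficients of $U_0,\dots,U_J$ up to degree $J$ depend on only finitely many
coefficients of the formal Cauchy data. Truncate these data at a sufficiently
high degree and solve Eqs.~(\ref{hier}) successively for $s\le J$. This gives
functions $U_0,\dots,U_J$, analytic near $Z=0$, with those Taylor coefficients
unchanged. Let $u^R=\sum_{s\le J}\mu^sU_s$. Its residual
$\rho=\cL u^R-\delta F[u^R]$ is $O(\mu^{J+1})$ near $Z=0$, as is each
$z$-derivative of $\rho$. Since $qw_i\ge1$, its expansion at fixed $z$ agrees with
the original series through order $\mu^J$. This proves (ii).

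For (iii) we use the following consequence of \cite[Theorem 3.1.1]{horm}. Every
nonzero constant-coefficient operator with symbol $Q(\xi)$ of degree at most $m$
has a fundamental solution $E_0$ such that
\[
|\widehat{\psi E_0}(\xi)|\le C\Bigl(\sum_\beta|\pd^\beta Q(\xi)|\Bigr)^{-1}
\qquad(\psi\in C_0^\infty),
\]
where $C$ depends only on $\psi$, $d$ and $m$. The region $|Z|\le2r$ lies in a
ball $|z|\le R$ with $R=Cr/\delta$, and $R\ge1$ for small $\delta$. Take
$Q(\xi)=\cL(i\xi/R)$ and $\psi=1$ on the ball of radius $3$. Let $E$ be the real
part of $R^{-d}(\psi E_0)(z/R)$. Then $\cL(E*g)=g$ in $|z|<R$ whenever $g$ is
supported in $|z|\le R$, and
\[
|\hat E(\xi)|\le CR\bigl(|\cL(i\xi)|+|\nabla\cL(i\xi)|\bigr)^{-1}.
\]
Fix an integer $b>m+d/2$. By Eq.~(\ref{simple}), the maps
$g\mapsto\pd^\alpha E*g$ have norm at most $Cr/\delta$ on the Sobolev algebra
$H^b(\R^d)$, for $\alpha=0$ and for every $\alpha$ occurring in $F$. Consider, on
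real functions with $\|g\|_{H^b}\le\delta$, the map
\[
g\mapsto\chi(Z/r)\bigl\{\delta F[u^R+E*g]-\delta F[u^R]-\rho\bigr\}.
\]
For small $r$ and $\mu\le r$, the $z$-derivatives of $\chi(Z/r)$ and of $u^R$ are
bounded on $|Z|\le2r$ independently of $r$ and $\delta$. The map therefore has
Lipschitz constant at most $C'r$, and we fix $r$ so that $C'r\le1/2$. The image
of $0$ has norm $O(\delta^{M'-d/2})=o(\delta)$. Hence there is a fixed point $g$,
supported in $|Z|\le2r$, with norm $O(\delta^{M'-d/2})$. The function
$u=u^R+E*g$ solves Eq.~(\ref{pde}) in $|Z|<r$, and
$\|E*g\|=O(\delta^{M'-d/2-1})=o(\delta^M)$. Theorem 2 is proved.

Thus Eq.~(\ref{rp}) is the RG equation which sums the most divergent terms, and
it does so on a region where these terms no longer tend to zero with $\delta$.
The solutions are local in $Z$, and we make no claim about arbitrary initial
data.

\medskip
(3) We turn to uniqueness. A \emph{renormalizable space} is a linear space $V$
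of polynomials which $L$ maps onto the constants, and for which the terms
$\delta P$, $P\in V$, are renormalizable together. By Theorem 1, the last
condition means that for some scaling
\[
V\subset V_w\equiv\{P:\deg_wP\le1\}.
\]

We say that a scaling $w$ \emph{contains} another scaling $w'$ if
$\deg_w\le\deg_{w'}$. It suffices to test this on the coordinates
$z_i'=\sum_jc_{ij}z_j$ of $w'$. The condition is that $c_{ij}=0$ for $w_j>w_i'$,
or equivalently that $Z'=T_\delta Z$ with a matrix $T_\delta$ which has a finite
limit $T$. Letting $\delta\to0$ in $\delta^{-1}L[B'(Z')]$ at fixed $Z$, we then
get
\[
L_w[B'(TZ)]=(L_{w'}B')(TZ).
\]
So each solution $B'$ of the RG equation for $w'$ appears as a special solution
$B'(TZ)$ of the RG equation for $w$. Accordingly, we call the RG equation
\emph{unique} if one scaling contains all the others.

\smallskip\noindent
\textbf{Theorem 3.} \emph{For dispersive $L$ the following are equivalent:
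(a) one renormalizable space contains all the others; (b) there is a scaling $w$
for which $L_w$ is dispersive; (c) the RG equation is unique. In that case the
scaling in (b) contains all the others, the largest space is $V_w$, and
$\delta^\gamma P$ is renormalizable exactly when $\gamma\ge\deg_wP$.}
\smallskip

The argument reads the exponents from orders of contact with lines, an idea
known for convex hypersurfaces \cite{schulz}. Assume (a) and let $\xi\ne0$.
Taking $z_1=\xi\cdot z$, $w_1=1/\nu(\xi)$ and all other exponents equal to $1$,
we obtain a scaling. Hence $(\xi\cdot z)^{\nu(\xi)}$ spans a renormalizable
space. Theorem 1, applied to the largest space, yields a single scaling $w$ with
\begin{equation}
\deg_w(\xi\cdot z)\le1/\nu(\xi)\qquad\mbox{for all }\xi\ne0.\label{finest}
\end{equation}
Every nonzero term $l_\alpha\xi^\alpha$ with $|\alpha|=\nu(\xi)$ then has
$w\cdot\alpha\le1$, so it belongs to $L_w$. The polynomials $L(s\xi)$ and
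$L_w(s\xi)$ therefore have the same nonzero coefficient of $s^{\nu(\xi)}$, which
gives (b).

Assume (b) and let $\xi\ne0$. Put $v=\deg_w(\xi\cdot z)$, and let $\xi^*$ retain
only the components of $\xi$ with $w_i=v$. All terms of the nonzero polynomial
$L_w(s\xi^*)$ have degree $1/v$. So $n=1/v$ is an integer and $L_w(\xi^*)\ne0$.
A nonzero monomial $\xi^\alpha$ of degree $n$ which involves a component of
$\xi-\xi^*$ has weight less than $1$, and is absent from $L$. Thus $L_w(\xi^*)$ is
the coefficient of $s^n$ in $L(s\xi)$, and $\nu(\xi)\le n$. By
Eq.~(\ref{contact}),
\[
\deg_w(\xi\cdot z)\le1/\nu(\xi)\le\deg_{w'}(\xi\cdot z)
\]
for every scaling $w'$, which gives (c).

Finally, if $w$ contains every scaling, then $V_w$ contains every renormalizable
space. Since the exponents are positive, $L$ maps $V_w$ to constants, so $V_w$ is
itself such a space. This gives (a). The last assertion follows from Theorem 1.

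A common situation is that, in the frame moving with the group velocity,
\begin{equation}
L=c\,\pd_t+Q(\pd_x)+\cdots,\qquad c\ne0,\label{generic}
\end{equation}
where $Q$ is a complex quadratic form in the space derivatives. The dots denote
terms of order at least three and second-order terms containing $\pd_t$. If $Q$
has no nonzero real root, (b) holds with exponent $1$ for $t$ and $1/2$ for $x$.
If instead $L$ is dispersive and $Q$ is a nonzero multiple of a real indefinite
form, the RG equation is never unique. Indeed, the null vectors of $Q$ have
$\nu\ge3$ and span the spatial directions. So Eq.~(\ref{finest}) would give
degree at most $1/3$ to every linear form in $x$, and this contradicts
Eq.~(\ref{contact}) for a vector which is not null.

\medskip
(4) Let us apply these results, beginning with the examples of \cite{mn}. After
replacing $u$ by $\epsilon u$ and setting $\delta=\epsilon^2$, the first of them
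is $(\pd_t^2-\pd_x^2+1)u=-\delta au^3$, where $a\ne0$. With
$\theta=kx-\omega t$, $k\ne0$, $\omega^2=1+k^2$ and $x'=x-kt/\omega$, we have in
the coordinates $(t,x')$
\[
L=-2i\omega\pd_t-\omega^{-2}\pd_{x'}^2-(2k/\omega)\pd_t\pd_{x'}+\pd_t^2 .
\]
By Theorem 3 the nonlinear Schr\"odinger equation is the unique RG equation, and
the largest renormalizable space is spanned by $1,x',t,x'^2$. The transport
equation obtained in \cite{mn} as an alternative corresponds to its spatially
constant solutions. The secular solution rejected there is proportional to
$x't-i\omega^3x'^3/3$. It can be absorbed with a prefactor $\delta^\gamma$ exactly
when $\gamma\ge3/2$, so no RG space removes it at order $\delta$.

The second example is the Hopf model
\[
\{\pd_t^2+\pd_t(k^2+\triangle)^2-\triangle+1\}u
=\delta\{\pd_t(u-u^3)-au^3\},
\]
where $\triangle=\pd_x^2+\pd_y^2$. For the same wave, $L$ has the form
(\ref{generic}) with
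\[
Q=-(\omega^{-2}-4i\omega k^2)\pd_{x'}^2-\pd_y^2 ,
\]
which has no nonzero real root. The complex Ginzburg--Landau equation is thus the
unique RG equation. The variable $\delta^{1/4}y$ of the Newell--Whitehead scaling
is absorbed by no RG space, which proves the exclusion stated in \cite{mn}. For
the Swift--Hohenberg equation, in contrast, that scaling gives the dispersive
operator $L_w=\pd_T+(2ik\pd_X+\pd_Y^2)^2$, so it contains all other scalings.

In both examples of \cite{mn} just treated, the real part of the symbol of $\cL$
is $1+|\xi|^2-\tau^2$, where $\tau$ is dual to $t$ and $\xi$ to the space
variables. This gives the non-resonance condition and Eq.~(\ref{simple}), so all
of Theorem 2 applies. The third example of \cite{mn} concerns long waves, for
which every harmonic resonates, and it lies outside Theorem 2.

For genuine non-uniqueness, take the modified Zakharov--Kuznetsov equation
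\[
\pd_tu+\pd_x\triangle u=\delta\,\pd_x(u^3),\qquad\theta=x+2y+5t .
\]
Here $N(A)=3i|A|^2A$ and $\cL(ih\kappa)=5i(h-h^3)$, which is nonzero for odd
$h\ne\pm1$. The symbol $i(\tau-\xi_1|\xi|^2)$ satisfies Eq.~(\ref{simple}). In
the coordinates $t$, $x_1=x-y+3t$ and $x_2=x-3y-5t$, we find
\[
L=\pd_t-4i\pd_1\pd_2+2\pd_1^3+10\pd_1^2\pd_2+18\pd_1\pd_2^2+10\pd_2^3 .
\]
A linear form has $\nu=1$ if it involves $t$, $\nu=3$ if it is a multiple of
$x_1$ or $x_2$, and $\nu=2$ otherwise. The exponents $w(s)=(1,s,1-s)$ define a
scaling for $1/3\le s\le2/3$.

Every scaling $w'$ is contained in one of these. If $x_1$ and $x_2$ both have
$\deg_{w'}\ge1/2$, Eq.~(\ref{contact}) shows that $w(1/2)$ contains $w'$. If
$s=\deg_{w'}x_1<1/2$, then $s\ge1/3$. For $f=c_1x_1+c_2x_2$ with $c_2\ne0$ we have
$L(x_1f)=-4ic_2$, so Eq.~(\ref{low}) gives $\deg_{w'}f\ge1-s$. Hence $w(s)$
contains $w'$. The case $\deg_{w'}x_2<1/2$ is symmetric.

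Listing the monomials of $V_{w(s)}$, we find exactly three maximal renormalizable
spaces, at $s=1/2$, $1/3$ and $2/3$. Each is spanned by $1,t,x_1,x_2,x_1x_2$ and
two further monomials. These monomials and the RG equations are
\begin{align*}
x_1^2,\ x_2^2:&\qquad B_T-4iB_{X_1X_2}=3i|B|^2B,\\
x_1^2,\ x_1^3:&\qquad B_T-4iB_{X_1X_2}+2B_{X_1X_1X_1}=3i|B|^2B,\\
x_2^2,\ x_2^3:&\qquad B_T-4iB_{X_1X_2}+10B_{X_2X_2X_2}=3i|B|^2B,
\end{align*}
where capitals denote the respective stretched variables. By Theorem 2, each
equation governs the envelope of a family of exact local solutions. Third-order
envelope equations are known where the second-order dispersion vanishes
\cite{akylas}; what is added here is that the list is complete.

It is worth noting that $x_1^3/12$ and $x_2^3/60$ are both renormalizable
solutions of $LP=1$. Their mean is not, since it has degree at least $3/2$ in
every scaling. The lowest-order procedure of \cite{cgo}, which splits each
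monomial separately, would accept the mean and produce an equation containing
both third derivatives. The correspondence with scales would therefore be false
if renormalizability were judged by that procedure alone.

\medskip
To summarize, polynomial secular terms can be absorbed into a space of
non-secular amplitudes on which the equation closes precisely when they fit a
power-law scaling in a fixed linear frame. The scales of the RP method are thus
a consequence of renormalizability. For a dispersive wave without harmonic
resonance such terms are eliminated at every order. The RG equation of a
dispersive wave is unique exactly when some scaling leaves an operator which is
still dispersive in every direction.

\end{document}
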